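\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nem}[1]{N^{1,p}(X;#1)}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ud}{\,\mathrm{d}}

\title[Energy minimizers and recentered lifts]{Existence of $p$-energy minimizers in homotopy classes by recentering lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Soultanis: the $p$-energy attains its minimum in each $p$-quasihomotopy class of Newtonian maps into a compact geodesic path representable space with Noetherian or torsion free hyperbolic fundamental group. The proof translates large balls of a covering space back to a fixed point and then applies Rellich's theorem. It works whenever the fundamental group satisfies the minimal condition on centralizers.
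\end{abstract}
\maketitle

\section{Introduction}

\subsubsection*{Background and setting}
The problem of minimizing energy in a homotopy class goes back to J. Eells and J. Sampson \cite{ES}, who treated compact manifold targets of nonpositive curvature. N. Korevaar and R. Schoen \cite{KS} allowed the target to be a metric space. When the domain is a metric measure space as well, a map of finite energy need not induce a homomorphism of fundamental groups. For this setting E. Soultanis introduced $p$-quasihomotopy in \cite{S1} and proved the existence of minimizers in \cite{S2}.

Throughout, $1<p<\infty$ and $(X,d,\mu)$ is a \emph{compact doubling $p$-Poincar\'e space}. This means that $X$ is a compact metric space, $\mu$ is a doubling Borel regular measure which is finite and positive on balls, and a weak $(1,p)$-Poincar\'e inequality holds. A \emph{$p$-quasihomotopy} from $v\in\Nem Y$ to $u\in\Nem Y$ is a map $H:X\times[0,1]\to Y$ which, for open sets $E$ of arbitrarily small $p$-capacity, restricts to a continuous homotopy from $v|_{X\setminus E}$ to $u|_{X\setminus E}$. If there is one, we write $u\in[v]$.

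Suppose $Y$ has a universal cover. Its \emph{diagonal cover} $Z$ is the quotient of the path space $C([0,1];Y)$ by homotopy with fixed endpoints. Let $P=(P_0,P_1):Z\to Y\times Y$ be the endpoint map. Following \cite{S2}, such a space $Y$ is called \emph{path representable} if $P_0$ and $P_1$ are homotopic. Our aim is a simple proof of the following result, which is \cite[Theorem 1.1]{S2}.

\begin{theorem}\label{main}
Let $X$ be a compact doubling $p$-Poincar\'e space, and let $Y$ be compact, geodesic and path representable. Assume that $\pi_1(Y)$ is Noetherian or torsion free hyperbolic. Then, for every $v\in\Nem Y$, the energy
\[ e_p(u)=\int_X g_u^p\ud\mu \]
attains its minimum on $[v]$.
\end{theorem}

\subsection{Tools}
From now on $Y$ is compact, geodesic and path representable, and $G\cong\pi_1(Y)$ is the deck group of its universal cover $\widetilde Y$. We fix $o\in\widetilde Y$. As explained in Section \ref{sec:cover}, $Z$ is the proper metric space $(\widetilde Y\times\widetilde Y)/G$, and we write its points as $[a,b]$.

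The first tool is Soultanis' description of quasihomotopy by lifts \cite[Theorem 1.2]{S2}. We include its proof.

\begin{proposition}\label{lift}
Let $u,v\in\Nem Y$. Then $u\in[v]$ if and only if some $h\in\Nem Z$ satisfies $P\circ h=(v,u)$ quasieverywhere. In that case $h$ can be chosen with $g_h\le g_v+g_u$.
\end{proposition}

The lifts of a minimizing sequence therefore have bounded energy, but they may drift to infinity in $Z$. The lack of a convergent subsequence of lifts is the obstacle identified in \cite{S1}. Deck transformations do not remove it, since $P$ has no nontrivial ones when $G$ has trivial center. Our observation is that a substitute exists on large balls, and that it is enough.

Write $C(S)$ for the centralizer of $S\subset G$. The group $G$ satisfies the \emph{minimal condition on centralizers} (see \cite{Br}) if
\begin{equation}\label{mc}
\text{every $S\subset G$ has a finite subset $S_0$ with $C(S_0)=C(S)$.}
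\end{equation}
Noetherian groups and torsion free hyperbolic groups have this property (Lemma \ref{groups}).

\begin{proposition}\label{recenter}
Assume \eqref{mc}, and let $z_j=[o,c_jo]$ with $c_j\in G$. After passing to a subsequence, there are a point $z\in Z$, radii $R_j\to\infty$ and $1$-Lipschitz maps $\Phi_j:\overline B(z_j,R_j)\to Z$ such that
\[ \Phi_j(z_j)=z\quad\text{and}\quad P\circ\Phi_j=P. \]
\end{proposition}

Composing the lifts with the maps $\Phi_j$ and applying Rellich's theorem gives the next result, from which Theorem \ref{main} follows at once.

\begin{theorem}\label{compact}
Assume \eqref{mc}. Every sequence in $[v]$ with bounded $p$-energy has a subsequence which converges in $L^p$ to an element of $[v]$.
\end{theorem}

\subsection{Outline of approach}
Section 2 lists the standard facts we use. Proposition \ref{lift} is proved in Section 3, Proposition \ref{recenter} in Section 4, and the two theorems in Section 5.

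The proof in \cite{S2} constructs a lift of the limit map from its behaviour along loops. That requires fundamental systems of loops and a lifting criterion for Newtonian maps. It also uses Keith's modulus estimate, the Keith--Zhong theorem, maximal function and Lebesgue point estimates, and uniform convergence along curves. Here the lift is obtained as an $L^p$-limit, and none of these is needed.

The diagonal cover, Proposition \ref{lift}, and the idea of using a finiteness property of centralizers are due to Soultanis. In particular, Step 1 in Section 4 is a form of his subconjugacy property for the diagonal subgroup \cite[Section 5.1]{S2}. Step 2 is modelled on the classical principle that convergence of discrete groups gives pointed convergence of their quotients. Moving Sobolev maps into a common target before taking a limit is the idea of the Rellich theorem of C.-Y. Guo and S. Wenger \cite[Theorem 3.1]{GW}; see also \cite{IW,CS}. We do not use those results.

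\subsubsection*{Final remark}
Since only \eqref{mc} is used, minimizers also exist when $\pi_1(Y)$ is linear. This includes the product of two free groups, which is noted in \cite[Section 5.1]{S2} to lie outside the argument given there. On the other hand, we do not reprove \cite[Theorems 1.3 and 1.4]{S2}, which concern general coverings.

\section{Preliminaries}

\subsection{Newtonian spaces}
Our references are \cite{BB,HKST}. Curves in $X$ are nonconstant, rectifiable and defined on $[0,1]$. A property holds for \emph{$p$-almost every curve} if some Borel function $0\le\rho\in L^p(\mu)$ has infinite integral along every curve for which it fails. A Borel function $g\ge0$ is an \emph{upper gradient} of a map $f$ if
\[ d(f(\gamma(0)),f(\gamma(1)))\le\int_\gamma g \]
for every curve $\gamma$. It is a \emph{$p$-weak upper gradient} if this holds for $p$-almost every curve.

Let $W$ be a closed subset of $\ell^\infty$; every complete separable metric space is isometric to one. The space $\Nem W$ consists of the maps $f:X\to W$ in $L^p(X;\ell^\infty)$ with an upper gradient, or equivalently a $p$-weak upper gradient, in $L^p(\mu)$. Such a map has a minimal $p$-weak upper gradient $g_f$, and $f\circ\gamma$ has length at most $\int_\gamma g_f$ for $p$-almost every $\gamma$. Composing $f$ with a $1$-Lipschitz map does not increase $g_f$.

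The capacity $\Cp_p(E)$ is the infimum of $\|\varphi\|_p^p+\|\rho\|_p^p$ over functions $\varphi:X\to[0,1]$ equal to $1$ on $E$ and their upper gradients $\rho$. \emph{Quasieverywhere} means outside a set of zero capacity. Changing a map on such a set affects neither its membership in $\Nem W$ nor $g_f$.

\begin{theorem}\label{newt}\leavevmode
\begin{itemize}
\item[(a)] Every $f\in\Nem\R$ is quasicontinuous: there are open sets $E$ of arbitrarily small capacity for which $f|_{X\setminus E}$ is continuous \cite[Theorem 1.1]{BBS}.
\item[(b)] If $f\in\Nem\R$ vanishes almost everywhere, it vanishes quasieverywhere \cite[Proposition 1.59]{BB}.
\item[(c)] If $f_j\in\Nem{\ell^\infty}$ have bounded energy and converge in $L^p$, then the limit has a representative $f\in\Nem{\ell^\infty}$, and $e_p(f)\le\liminf_j e_p(f_j)$ \cite[Theorem 7.3.9]{HKST}.
\end{itemize}
\end{theorem}

Part (a) extends to separable targets $W$: apply it to $d(f,w)$ for $w$ in a countable dense set. If the limit in (c) lies in a closed set $W$ almost everywhere, then (b), applied to $\dist(f,W)$, gives a representative in $\Nem W$.

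\subsection{Poincar\'e inequalities}
We use three further consequences of the assumptions on $X$. Here $f_X$ is the mean of $f$.

\begin{theorem}\label{poinc}\leavevmode
\begin{itemize}
\item[(a)] A function $X\to\R$ with a $p$-weak upper gradient in $L^p(\mu)$ belongs to $L^p(\mu)$ \cite[Theorem 1.11]{JJRRS}.
\item[(b)] There is a constant $C$ such that $\int_X\|f-f_X\|\ud\mu\le C\|g_f\|_p$ for all $f\in\Nem{\ell^\infty}$ \cite[Theorem 8.1.42]{HKST}.
\item[(c)] (Rellich) A sequence $f_j\in\Nem\R$ with $\|f_j\|_1+\|g_{f_j}\|_p$ bounded has a subsequence converging in $L^p(\mu)$ \cite[Theorem 8.1]{HK}.
\end{itemize}
\end{theorem}

Given $f\in\Nem W$, choose $x$ so that $\|f(x)-f_X\|$ is at most the mean of $\|f-f_X\|$. By (b), the point $w=f(x)\in W$ satisfies
\begin{equation}\label{center}
\int_X d(f,w)\ud\mu\le 2C\|g_f\|_p.
\end{equation}

\subsection{Some group theory}

\begin{lemma}\label{groups}
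Noetherian groups, torsion free hyperbolic groups and linear groups satisfy \eqref{mc}.
\end{lemma}

\begin{proof}
In a Noetherian group, take a finite $S_0\subset S$ generating $\langle S\rangle$. In a group of matrices over a field, take a finite $S_0\subset S$ with the same linear span as $S$.

Let $G$ be torsion free hyperbolic and $g\ne1$. The central subgroup $\langle g\rangle$ of $C(g)$ has finite index \cite[Corollary III.$\Gamma$.3.10]{BH}. By Schur's theorem \cite[10.1.4]{R}, the commutator subgroup of $C(g)$ is then finite, hence trivial. So $C(g)$ is abelian. We may assume that $S$ contains some $s\ne1$. If $S\subset C(s)$, then $C(S)=C(s)$. Otherwise some $t\in S$ does not commute with $s$. Then no $C(g)$ with $g\ne1$ contains both $s$ and $t$, so $C(\{s,t\})=\{1\}=C(S)$.
\end{proof}

\subsection{The diagonal cover}\label{sec:cover}
Give the universal cover $\phi:\widetilde Y\to Y$ the lifted length metric. We recall the usual consequences of $Y$ being compact and geodesic \cite[Chapters I.3 and I.8]{BH}. The space $\widetilde Y$ is proper and geodesic, $G$ acts by isometries, and $d(\phi a,\phi b)=\min_g d(a,gb)$. The sets $\{g:d(o,go)\le R\}$ are finite, so $G$ is countable. Finally, there is $\delta>0$ such that $\phi$ preserves all distances smaller than $\delta$.

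Give products the sum metric and let $G$ act diagonally on $\widetilde Y\times\widetilde Y$. The quotient has the metric
\begin{equation}\label{metric}
d([a,b],[a',b'])=\min_{g\in G}\big(d(a,ga')+d(b,gb')\big).
\end{equation}
Its closed balls are images of closed balls of $\widetilde Y\times\widetilde Y$, so it is proper. The map $[a,b]\mapsto(\phi a,\phi b)$ onto $Y\times Y$ is $1$-Lipschitz and preserves distances smaller than $\delta$. Every point is within $2\diam Y$ of a point $[go,g'o]=[o,g^{-1}g'o]$.

\begin{lemma}\label{model}
For a path $\gamma$ in $Y$ with a lift $\tilde\gamma$, put $q(\gamma)=[\tilde\gamma(0),\tilde\gamma(1)]$. Then $q$ is continuous and induces a homeomorphism $Z\to(\widetilde Y\times\widetilde Y)/G$.
\end{lemma}

\begin{proof}
The induced map is a bijection because $\widetilde Y$ is simply connected. If two paths are at uniform distance $\varepsilon<\delta$, choose lifts starting within $\varepsilon$ of each other. The distance between the lifts is continuous and omits the interval $(\varepsilon,\delta)$, so it stays at most $\varepsilon$. Thus $q$ is continuous.

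A convergent sequence in the quotient can be written as $[a_n,b_n]\to[a,b]$ with $a_n\to a$ and $b_n\to b$. On the three thirds of $[0,1]$, run a geodesic from $a_n$ to $a$, a fixed path from $a$ to $b$, and a geodesic from $b$ to $b_n$. The projections of these paths to $Y$ represent $[a_n,b_n]$ and converge uniformly to a path representing $[a,b]$. Hence the inverse is continuous.
\end{proof}

We identify the two spaces, so that $P[a,b]=(\phi a,\phi b)$.

\section{Lifts}

The argument in this section follows \cite[Section 3]{S2}. The fact that almost every curve avoids a set of small capacity is standard; compare \cite{BBM}.

\begin{proof}[Proof of Proposition \ref{lift}]
Suppose $h$ is given. After changing it on a set of zero capacity, we have $P\circ h=(v,u)$ everywhere. Let $K:Z\times[0,1]\to Y$ be a homotopy from $P_0$ to $P_1$. Since $h$ is quasicontinuous, $K(h(x),t)$ is a $p$-quasihomotopy from $v$ to $u$.

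Conversely, let $H$ restrict to a homotopy from $v$ to $u$ on $X\setminus E_n$, where $E_n$ is open and $\Cp_p(E_n)<2^{-np}$. Put $h(x)=q(H(x,\cdot))$ for $x\notin\bigcap_nE_n$. On the null set $\bigcap_nE_n$, let $h(x)$ be any point over $(v(x),u(x))$. Then $P\circ h=(v,u)$, and each restriction $h|_{X\setminus E_n}$ is continuous. In particular $h$ is measurable.

We check that $p$-almost every curve avoids some $E_n$. Choose $\varphi_n:X\to[0,1]$ equal to $1$ on $E_n$, with upper gradients $\rho_n$, so that $\|\varphi_n\|_p,\|\rho_n\|_p\le2^{-n}$. Let $\rho\in L^p(\mu)$ be a Borel majorant of $\sum_n(\varphi_n+\rho_n)$. Suppose $\gamma$ meets every $E_n$ and $\int_\gamma\rho<\infty$. Then $\int_\gamma\rho_n\to0$, so $\varphi_n\ge1/2$ on all of $\gamma$ for large $n$. This forces $\rho=\infty$ on $\gamma$, a contradiction.

Hence $h\circ\gamma$ is continuous for $p$-almost every $\gamma$. Since $P$ preserves small distances, it preserves the length $\ell$ of continuous paths. So for $p$-almost every $\gamma$,
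\[ \ell(h\circ\gamma)=\ell((v,u)\circ\gamma)\le\int_\gamma(g_v+g_u). \]
Thus $g_v+g_u$ is a $p$-weak upper gradient of $h$. Theorem \ref{poinc}(a), applied to $d(h,[o,o])$, shows that $h\in\Nem Z$.
\end{proof}

\section{Recentering}

\begin{proof}[Proof of Proposition \ref{recenter}]
The maps will be $[a,c_jb]\mapsto[a,cb]$ for a suitable $c\in G$.

\medskip\noindent\emph{Step 1. The choice of $c$.}
Since $G$ is countable, a diagonal argument gives a subsequence along which each equation $c_j^{-1}gc_j=k$, with $g,k\in G$, either holds for all large $j$ or fails for all large $j$. Let $S$ be the set of those $g$ for which $c_j^{-1}gc_j$ is eventually constant, and take $S_0\subset S$ as in \eqref{mc}. Since $S_0$ is finite, there is $n$ such that $c=c_n$ satisfies
\[ c_j^{-1}gc_j=c^{-1}gc\qquad\text{for all }g\in S_0\text{ and }j\ge n. \]
This says that $c_jc^{-1}\in C(S_0)=C(S)$, so the same identity holds for all $g\in S$. Consequently, for each pair $g,k\in G$ and all sufficiently large $j$,
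\begin{equation}\label{transfer}
gc_j=c_jk\quad\Longrightarrow\quad gc=ck.
\end{equation}

\medskip\noindent\emph{Step 2. The maps.}
Fix $R>0$. Let $j$ be so large that \eqref{transfer} holds for all $g,k$ in the finite set $F=\{g:d(o,go)\le4R\}$. By \eqref{metric}, every point of $\overline B(z_j,R)$ can be written as
\[ [a,c_jb]\quad\text{with}\quad d(a,o)+d(b,o)\le R. \]
Take two such expressions $[a,c_jb]$ and $[a',c_jb']$. Let $g$ realize their distance in \eqref{metric}, and put $k=c_j^{-1}gc_j$. Then
\[ d(a,ga')+d(b,kb')=d([a,c_jb],[a',c_jb'])\le2R. \]
The points $a,a',b,b'$ are within $R$ of $o$, so $g,k\in F$ by the triangle inequality. Hence $gc=ck$, and
\begin{align*}
d([a,cb],[a',cb'])&\le d(a,ga')+d(cb,gcb')\\
&=d(a,ga')+d(b,kb')=d([a,c_jb],[a',c_jb']).
\end{align*}
This shows both that $\Phi_j[a,c_jb]=[a,cb]$ is well defined on $\overline B(z_j,R)$ and that it is $1$-Lipschitz. It satisfies $P\circ\Phi_j=P$ and sends $z_j$ to $z=[o,co]$. Taking $R=1,2,\ldots$ with increasing indices $j$ gives the required subsequence.
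\end{proof}

\section{Compactness}

\subsection{Convergence of the recentered lifts}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $u_j\in[v]$ have bounded energy. Proposition \ref{lift} gives lifts $h_j\in\Nem Z$ of $(v,u_j)$ with bounded energy. Every point of $Z$ is within $2\diam Y$ of a point of the form $[o,go]$. So by \eqref{center} there are points $z_j=[o,c_jo]$ for which the functions
\[ r_j=d(h_j,z_j) \]
are bounded in $L^1(\mu)$. Pass to a subsequence and take $z$, $R_j$ and $\Phi_j$ from Proposition \ref{recenter}.

Embed $Z$ isometrically in $\ell^\infty$ with $z$ at the origin. Applying McShane's extension to each coordinate, extend $\Phi_j$ to a $1$-Lipschitz map $Z\to\ell^\infty$. The maps $f_j=\Phi_j\circ h_j\in\Nem{\ell^\infty}$ then satisfy
\[ \|f_j\|\le r_j\qquad\text{and}\qquad g_{f_j}\le g_{h_j}. \]
Also $g_{r_j}\le g_{h_j}$. Thus Theorem \ref{poinc}(c) applies to $(r_j)$ and to each coordinate of $(f_j)$. Recall that an $L^p$-convergent sequence has a subsequence which is dominated in $L^p$ and converges almost everywhere. After a diagonal argument we may therefore assume that, almost everywhere, every coordinate of $f_j$ converges and $r_j\le r$ for a fixed $r\in L^p(\mu)$.

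For almost every $x$ we have $r_j(x)\le r(x)\le R_j$ when $j$ is large. For such $j$,
\begin{equation}\label{eventually}
f_j(x)\in Z\cap\overline B(0,r(x))\qquad\text{and}\qquad P(f_j(x))=(v(x),u_j(x)).
\end{equation}
The set in \eqref{eventually} is compact, because $Z$ is proper. The sequence $f_j(x)$ has only one accumulation point, because its coordinates converge. So it converges in norm to a point $h(x)\in Z$. By dominated convergence $f_j\to h$ in $L^p$, and by Theorem \ref{newt} we may take $h\in\Nem Z$.

Put $u=P_1\circ h\in\Nem Y$. Letting $j\to\infty$ in \eqref{eventually} shows that $u_j\to u$ and $P_0\circ h=v$ almost everywhere. Since $Y$ is bounded, $u_j\to u$ in $L^p$. Theorem \ref{newt}(b), applied to $d(P_0\circ h,v)$, gives $P\circ h=(v,u)$ quasieverywhere. Hence $u\in[v]$ by Proposition \ref{lift}.
\end{proof}

\subsection{Existence of minimizers}

\begin{proof}[Proof of Theorem \ref{main}]
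By Lemma \ref{groups}, $G$ satisfies \eqref{mc}. By Theorem \ref{compact}, some minimizing sequence in $[v]$ converges in $L^p$ to a map $u\in[v]$. Theorem \ref{newt}(b) and (c) give $e_p(u)\le\inf_{[v]}e_p$, so $u$ is a minimizer.
\end{proof}

\end{document}
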